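\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Seifert fibred surgeries over a fixed base orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
It is not known which Seifert fibred spaces arise by surgery on knots in $S^3$. We settle this, up to finitely many spaces, over every base orbifold $S^2(p_1,\dots,p_n)$ with $n\geq 3$. If such a space is an integral surgery on any knot, or any surgery on a hyperbolic knot, then its first homology is infinite or has order less than $8(p_1\cdots p_n)^2$. The exponent $2$ is optimal. Beyond this bound, the knot surgeries are exactly the torus knot surgeries. We also show that almost no Seifert fibred space is a knot surgery, and answer a question of Gainullin.
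\end{abstract}

\maketitle

\section{Introduction}

Seifert fibred surgeries are the least understood of the exceptional surgeries on knots in $S^3$. One can ask which knots admit them, and one can ask which manifolds they produce. The second question is the \emph{realisation problem}.

For lens spaces the realisation problem was solved by Greene \cite{greene}. His method was later applied to prism manifolds, whose base orbifold is $S^2(2,2,p)$, in \cite{prism} and its sequels. Earlier, Doig \cite{doig} had shown that only finitely many prism manifolds with a given order of first homology are knot surgeries. For non-integral slopes, Issa and McCoy \cite{IM} solved the problem for all small Seifert fibred spaces whose plumbing has central weight at least $3$ in absolute value. Seifert fibred surgeries on hyperbolic knots are conjectured to be integral, however, and much less is known about integral slopes over a general base. Gainullin \cite{gainullin} found a quadratic residue obstruction, assuming that the surgery has a seiferter. This is an unknot which becomes a fibre after the surgery \cite{DMM}.

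Throughout the paper
\[
Y=S^2((p_1,x_1),\dots,(p_n,x_n)),\qquad n\geq 3,\quad p_i\geq 2,
\]
is a Seifert fibred space over the sphere with unnormalised invariants $(p_i,x_i)$, and
\[
P=p_1\cdots p_n,\qquad H=P\sum_i \frac{x_i}{p_i}.
\]
If $Y$ is the result $K(a/b)$ of $a/b$-surgery on a knot $K\subset S^3$, then $|a|=|H|$. We always take $b\geq 1$. Our main result bounds the slope using the multiplicities alone.

\begin{theorem}\label{main1}
If $Y$ is obtained by an integral surgery on a knot in $S^3$, then $|H|<8P^2$.
\end{theorem}

There are infinitely many examples with $|H|\sim P^2/8$, so only the constant can be improved (see Section \ref{sec:overview}). Together with \cite{IM}, Theorem \ref{main1} solves the realisation problem for all but finitely many spaces over each of our base orbifolds.

\begin{theorem}\label{main2}
Suppose $|H|\geq 8P^2$. Then $Y$ is a surgery on a knot in $S^3$ if and only if it is a surgery on a torus knot, and it is never a surgery on a hyperbolic knot. In particular, over each orbifold $S^2(p_1,\dots,p_n)$ with $n\geq 3$, only finitely many Seifert fibred spaces arise by surgery on hyperbolic knots.
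\end{theorem}

Surgeries on torus knots were listed by Moser \cite{moser}, so the criterion is explicit. The finiteness concerns manifolds and cannot hold for knots, since Teragaito \cite{teragaito} obtained one Seifert fibred space from infinitely many hyperbolic knots.

Our remaining results are more elementary and apply below the bound as well. The first is an instance of the classical linking form obstruction. It shows that the quadratic residue condition of \cite{gainullin} holds for integral surgeries with or without a seiferter.

\begin{prop}\label{linking}
If $Y=K(a/b)$ and $H\neq 0$, then one of $\pm bP$ is a square modulo $H$. In particular, for $p\equiv 3 \pmod{17}$ the space $S^2((p,-17),(2p-1,17),(2p+1,17))$ is not an integral surgery on a knot.
\end{prop}

Whether these spaces are integral surgeries was left open in \cite{gainullin}. A computer search in that paper obstructed about $43\%$ of the spaces tested. In the limit, almost every space is excluded, for all slopes at once.

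\begin{theorem}\label{density}
Fix $n\geq 3$. Among the tuples of Seifert invariants with $2\leq p_i\leq N$ and $|x_i|\leq N$, the proportion for which $Y$ is a surgery on a knot in $S^3$ is $O(1/\sqrt{\log N})$.
\end{theorem}

Sivek and Zentner \cite{SZ} used linking forms in a similar way to prove density statements for certain families of graph manifolds.

We do not prove that Seifert fibred surgeries on hyperbolic knots are integral, and we do not bound their number of exceptional fibres. Our results confine any counterexample to integrality to the range $|H|<8P^2$.

\section{Overview of the argument and examples that limit it}
\label{sec:overview}

The proof of Theorem \ref{main1} studies how the correction terms of $Y$ change when the Spin$^c$ structure is shifted by a fixed homology class. Ni and Wu \cite{NWgenus} used such differences to bound the rational genus. If $Y$ is an integral surgery, the meridian of the knot gives a generator $\mu$ of $H_1(Y)$ with self-linking $\pm 1/H$, and all the differences along $\mu$ are less than $2$.

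When $|H|$ is large, the legs of the plumbing bounded by $Y$ contribute to these differences independently. The self-linking condition then forces $\mu$ to be non-trivial on every leg, and each leg contributes at least $1/2$. This excludes $n\geq 4$. For $n=3$ it leaves a short list of triples, which we check directly.

Three families show what can and cannot be improved.

\begin{itemize}
\item The condition $n\geq 3$ is needed, because every lens space fibres with at most two exceptional fibres and the integral surgeries on the unknot fibre with none.
\item Integrality is needed in Theorem \ref{main1}. For $c\geq 2$ and every $b$ coprime to $c$, the $(rs+c/b)$-surgery on the $(r,s)$-torus knot fibres over $S^2(r,s,c)$ and has $|H|=brs+c$.
\item The exponent is optimal. For large odd $p$, the Berge--Kang knots of family 1A in \cite{prism} have integral surgeries with base $S^2(2,2,p)$ and $|H|=2(p^2-3p+4)$. Here $P=4p$, so $|H|/P^2\to 1/8$.
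\end{itemize}

\section{Differences of correction terms}
\label{sec:differences}

\subsection{Lattices}

Let $\Lambda$ be a positive definite integral lattice, with dual $\Lambda^*\subset\Lambda\otimes\Q$. The form induces a non-degenerate $\Q/\Z$-valued pairing on $\Lambda^*/\Lambda$. Let
\[
C(\Lambda)=\{x\in\Lambda\otimes\Q \ : \ 2x\cdot\lambda+\lambda^2\in 2\Z \text{ for all }\lambda\in\Lambda\}
\]
be the set of halves of characteristic covectors. It is a coset of $\Lambda^*$ and is preserved by $x\mapsto -x$. For $x\in C(\Lambda)$ and $\mu\in\Lambda^*$ put
\[
m(x)=\min_{\lambda\in\Lambda}(x+\lambda)^2,\qquad
\delta_\mu(x)=m(x+\mu)-m(x),\qquad
D(\mu)=\max_{x\in C(\Lambda)}\delta_\mu(x).
\]
These depend only on the classes of $x$ and $\mu$ modulo $\Lambda$. Since $m(-x)=m(x)$, we have $\delta_\mu(-x-\mu)=-\delta_\mu(x)$. Hence $D(\mu)=\max|\delta_\mu|=D(-\mu)$. By the definition of $C(\Lambda)$ we also have $m(x)\equiv x^2 \pmod{2\Z}$, so
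\begin{equation}\label{congruence}
\delta_\mu(x)\equiv 2x\cdot\mu+\mu^2 \pmod{2\Z}.
\end{equation}

Suppose $-\Lambda$ is the intersection lattice of a plumbing of spheres along a tree with at most one bad vertex. (A vertex is bad if its square in $\Lambda$ is less than its valence.) The Spin$^c$ structures on the boundary correspond to $C(\Lambda)/\Lambda$, with $H^2=\Lambda^*/\Lambda$ acting by translation. Ozsv\'ath and Szab\'o \cite{OSplumbed} proved that the correction terms of the boundary are
\begin{equation}\label{plumbing}
d(x)=\tfrac14\operatorname{rank}\Lambda-m(x).
\end{equation}

If $H\neq 0$, then $Y$, with one of its orientations, bounds such a plumbing \cite{NR}. The tree is star-shaped with $n$ legs. All vertices on the legs have square at least $2$ in $\Lambda$, so only the central vertex can be bad. The $j$-th leg spans a lattice $\Lambda_j$ of determinant $p_j$, and $\Lambda$ has determinant $|H|$. We call $\Lambda$ the \emph{lattice of $Y$}.

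\subsection{Integral surgery}

\begin{lemma}\label{surgery}
Suppose $Y$ is an integral surgery on a knot in $S^3$ and $|H|\geq 2$. Let $\Lambda$ be its lattice. Then $\Lambda^*/\Lambda$ has a generator $\mu$ such that
\[
D(\mu)<2\qquad\text{and}\qquad \mu^2\equiv\pm 1/H \pmod{\Z}.
\]
\end{lemma}

\begin{proof}
After mirroring we may assume that the slope is $r=|H|$. By \cite{NWcosmetic} there is an affine identification of the Spin$^c$ structures on $K(r)$ with $\Z/r$ under which
\[
d(i)=\frac{(r-2i)^2-r}{4r}-2V_{\min(i,\,r-i)},\qquad 0\leq i\leq r.
\]
The $V_i$ are integers with $V_i-V_{i+1}\in\{0,1\}$ \cite{rasmussen, NWcosmetic}. Therefore, for $0\leq i<r$,
\[
d(i+1)-d(i)=\frac{2i+1-r}{r}+2\epsilon_i .
\]
Here $\epsilon_i\in\{0,1\}$ if $2i+1<r$, $\epsilon_i=0$ if $2i+1=r$, and $\epsilon_i\in\{0,-1\}$ if $2i+1>r$. In each case the difference has absolute value less than $2$.

Let $\mu$ be the generator which acts by $i\mapsto i+1$. By \eqref{plumbing}, $d$ equals $\pm m$ up to an additive constant, so $D(\mu)<2$. The second difference $d(2)-2d(1)+d(0)$ is congruent to $2/r$ modulo $2\Z$ by the formula above, and to $\pm 2\mu^2$ by \eqref{congruence}. This gives the second claim.
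\end{proof}

\subsection{A single leg}

\begin{lemma}\label{leg}
Let $\Lambda$ be the lattice of a leg, of determinant $p\geq 2$.
\begin{itemize}
\item[(a)] Any two values of $m$ differ by at most $p/2$.
\item[(b)] If $\mu$ has order $o$ in $\Lambda^*/\Lambda$, then $D(\mu)\geq 1-1/o$.
\item[(c)] If $\mu\notin\Lambda$ and $D(\mu)<1$, then $\mu$ generates $\Lambda^*/\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary of the linear plumbing is a lens space of order $p$. For a suitable orientation and affine labelling, its correction terms satisfy the recursion \cite[Proposition 4.8]{OSgraded}
\[
d(p,q,i)=\frac{(2i+1-p-q)^2-pq}{4pq}-d(q,\ p \bmod q,\ i \bmod q),\qquad 0\leq i<p+q,
\]
where $q$ is coprime to $p$. So $d(p,q,i+q)-d(p,q,i)=(2i+1-p)/p$ for $0\leq i<p$. By \eqref{plumbing}, the group $\Lambda^*/\Lambda\cong\Z/p$ has a generator $c$ with $D(c)<1$.

(a) Any two classes in $C(\Lambda)/\Lambda$ are joined by at most $p/2$ steps of $\pm c$.

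(b) The pairing is non-degenerate, so as $x$ varies, $x\cdot\mu$ runs over a full coset of $\frac1o\Z/\Z$. By \eqref{congruence}, the residues of $\delta_\mu$ modulo $2\Z$ are $o$ equally spaced points. One of them is within $1/o$ of $1$, so some value of $|\delta_\mu|$ is at least $1-1/o$.

(c) Let $o$ be the order of $\mu$. Fix $x_0\in C(\Lambda)$ and put $x_i=x_0+ic$ for $i\in\Z/p$. Both $\delta_\mu$ and $\delta_c$ take values in $(-1,1)$, so they are determined by \eqref{congruence}. In particular, $\delta_\mu(x_i)$ is unchanged by $i\mapsto i+o$. Also, the numbers $y_i=\delta_c(x_i)\equiv y_0+2ic^2$ form $p$ equally spaced points on the circle $\mathbb{R}/2\Z$.

Since $\mu\notin\Lambda$ and $c$ is a generator, there is $\theta\in(0,2)$ congruent to $2c\cdot\mu$ modulo $2\Z$. Then
\[
\delta_\mu(x_{i+1})-\delta_\mu(x_i)=\delta_c(x_i+\mu)-\delta_c(x_i)=
\begin{cases}\theta & \text{if } y_i<1-\theta,\\ \theta-2 & \text{otherwise.}\end{cases}
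\]
The left side sums to zero over $i$, so both alternatives occur. The points $y_i<1-\theta$ therefore form a proper non-empty set of consecutive points on the circle. This set is invariant under $i\mapsto i+o$, which acts as rotation by $2oc^2$. No non-trivial rotation preserves such a set. Hence $oc^2\in\Z$, and so $o=p$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}
\label{sec:main}

{
\renewcommand{\thetheorem}{\ref{main1}}
\begin{theorem}
If $Y$ is obtained by an integral surgery on a knot in $S^3$, then $|H|<8P^2$.
\end{theorem}
\addtocounter{theorem}{-1}
}

\begin{proof}
Suppose $|H|\geq 8P^2$ and put $e=|H|/P$. Since $P\geq 8$, we have $e\geq 8P\geq 64$.

Let $\Lambda$ be the lattice of $Y$, let $w$ be the central vertex, and let $\Lambda_0=\Lambda_1\oplus\dots\oplus\Lambda_n$ be the span of the legs. Let $w^\perp$ be the component of $w$ orthogonal to $\Lambda_0$. Comparing determinants gives $(w^\perp)^2=e$.

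For $y\in\Lambda\otimes\Q$ write $y_j$ for its orthogonal projection to $\Lambda_j\otimes\Q$, and call $h(y)=y\cdot w^\perp$ its \emph{height}. Then $h(w)=e$, the vectors of height zero in $\Lambda$ are those of $\Lambda_0$, and
\begin{equation}\label{split}
y\cdot z=\sum_j y_j\cdot z_j+\frac{h(y)h(z)}{e}.
\end{equation}
A vector is specified by its projections together with its product with $w$, and these can be chosen independently. So $\Lambda^*$ maps onto $\bigoplus\Lambda_j^*$ and $C(\Lambda)$ maps onto $\prod C(\Lambda_j)$. In both cases the heights of the vectors with given projections fill a coset of $\Z$.

Write $m_j$ for the function $m$ of $\Lambda_j$. For $z\in C(\Lambda)$, equation \eqref{split} gives
\[
m(z)=\min_{t\in\Z}\Big(\sum_j m_j(z_j+tw_j)+\frac{(h(z)+te)^2}{e}\Big).
\]
Put $R=P/2$ and $T=(e-R)/2$. By Lemma \ref{leg}(a), the first term varies with $t$ by at most $\sum p_j/2\leq R$. If $|h(z)|\leq T$ and $t\neq 0$, the second term exceeds its value at $t=0$ by $2th(z)+t^2e\geq e-2T=R$. Therefore
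\begin{equation}\label{decouple}
m(z)=\sum_j m_j(z_j)+\frac{h(z)^2}{e}\qquad\text{whenever } |h(z)|\leq T.
\end{equation}

Take $\mu\in\Lambda^*$ as in Lemma \ref{surgery}. By adding a multiple of $w$ and changing sign, we arrange that $k=h(\mu)$ lies in $[0,e/2]$. Write $D_j$ for $D(\mu_j)$, computed in $\Lambda_j$.

\medskip

\textbf{Step 1: $\sum D_j<2$ and $k^2<6$.}
Choose $z\in C(\Lambda)$ such that $\delta_{\mu_j}(z_j)=D_j$ for every $j$ and
\[
T-1<h(z)+k\leq T.
\]
Then $h(z)>T-1-e/2=-R/2-1\geq -T$, so \eqref{decouple} applies to both $z$ and $z+\mu$. We obtain
\begin{equation}\label{key}
2>\delta_\mu(z)=\sum_j D_j+\frac{k(2h(z)+k)}{e}\geq\sum_j D_j+k\Big(1-\frac{R+2+k}{e}\Big).
\end{equation}
Now $R+2\leq 3P/4\leq 3e/32$ and $k\leq e/2$, so the last bracket is at least $13/32$. As each $D_j\geq 0$, this gives $\sum D_j<2$ and $k<5$. With $k<5$ and $e\geq 64$, the bracket is in fact at least $53/64$. So $k<128/53$ and $k^2<6$.

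\medskip

\textbf{Step 2: $k^2/e=1/|H|$ and $\sum\mu_j^2\in\Z$.}
By Lemma \ref{surgery} and \eqref{split},
\[
\sum_j\mu_j^2+\frac{k^2}{e}\equiv\pm\frac1{|H|}\pmod\Z .
\]
Each $\mu_j^2$ lies in $\frac1{p_j}\Z$, so $k^2/e\mp 1/|H|$ lies in $\frac1P\Z$. Its absolute value is less than
\[
\frac{6}{8P}+\frac{1}{8P^2}<\frac1P,
\]
so it is zero. The sign in the congruence must then be positive, and both claims follow. In particular $k\neq 0$ and $\mu^2\equiv 1/|H|\pmod\Z$.

\medskip

\textbf{Step 3: the image of $\mu$ generates its own orthogonal complement.}
Let $A=\bigoplus_j\Lambda_j^*/\Lambda_j$. This is a group of order $P$ with a non-degenerate pairing. Write $\bar y\in A$ for the image of $y\in\Lambda^*$. Step 2 says that $\langle\bar\mu\rangle\subset\bar\mu^\perp$.

Conversely, take an element of $\bar\mu^\perp$, lift it to $y\in\Lambda^*$, and put $t=h(y)/k$. By \eqref{split} and Step 2,
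\[
y\cdot\mu\equiv\frac{h(y)k}{e}=\frac{t}{|H|}\pmod\Z.
\]
All products in $\Lambda^*$ lie in $\frac1H\Z$, so $t$ is an integer. Moreover $(y-t\mu)\cdot\mu\in\Z$. Since $\mu$ generates $\Lambda^*/\Lambda$, non-degeneracy gives $y-t\mu\in\Lambda$. This vector has height zero, so it lies in $\Lambda_0$, and $\bar y=t\bar\mu$.

Thus $\bar\mu^\perp=\langle\bar\mu\rangle$. We use two consequences.
\begin{itemize}
\item The order of $\bar\mu$ is $\sqrt P$.
\item No $\mu_j$ lies in $\Lambda_j$. Otherwise a generator of $\Lambda_j^*/\Lambda_j$ would be orthogonal to $\bar\mu$ without being a multiple of it.
\end{itemize}

\medskip

\textbf{Step 4: the contradiction.}
By Step 3 and Lemma \ref{leg}(b), every $D_j$ is at least $1/2$. Since $\sum D_j<2$, we must have $n=3$ and $D_j<1$ for each $j$. By Lemma \ref{leg}(c), each $\mu_j$ has order $p_j$. Applying Lemma \ref{leg}(b) and Step 3 again, we find
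\[
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1
\qquad\text{and}\qquad
\operatorname{lcm}(p_1,p_2,p_3)^2=p_1p_2p_3.
\]
The inequality leaves the triples $(2,2,p)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Among these, the equation holds only for $(2,2,4)$. In that case $H_1(Y)$ surjects onto $\Z/2\oplus\Z/2$, whereas a knot surgery has cyclic first homology.
\end{proof}

For non-integral slopes we use the following known results. Suppose $Y=K(a/b)$ with $b\geq 2$.
\begin{itemize}
\item[(i)] We have $n=3$ \cite{BZ}. Since $a\neq 0$, it follows that $Y$ contains no incompressible torus.
\item[(ii)] If $K$ is hyperbolic, then $b\leq 8$ \cite{LM}. If $b\geq 9$, then $K$ is a torus knot or a cable of a torus knot (see \cite[Section 2]{IM}).
\item[(iii)] If the central weight of the plumbing has absolute value at least $3$, then $Y$ is also the $a/b$-surgery on a torus knot or on a cable of a torus knot \cite{IM}.
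\item[(iv)] If $K$ is the $(r,s)$-torus knot, then the multiplicities of $Y$ are $|r|$, $|s|$ and $|brs-a|$ \cite{moser}.
\item[(v)] If $K$ is the $(u,v)$-cable of a non-trivial knot $J$, with winding number $u\geq 2$, then by (i) and \cite{gordon} we have $a=buv\pm1$ and $Y=J(a/(bu^2))$.
\end{itemize}
We also use that $Y$ has only one Seifert fibration over the sphere, up to isomorphism \cite{hatcher}.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose $Y=K(a/b)$ and $|a|=|H|\geq 8P^2$. By Theorem \ref{main1}, $b\geq 2$. The central vertex has square at least $|H|/P\geq 64$, so (iii) applies. Together with (v), it shows that $Y$ is a surgery on a torus knot.

Now suppose that $K$ is hyperbolic, so that $b\leq 8$. By (iii) there are two cases.

\medskip

\textbf{Case 1:} $Y$ is the $a/b$-surgery on the $(r,s)$-torus knot. Put $c=|brs-a|\geq 2$. Then $P=|rs|c$ and $|a|\leq 8|rs|+c<8P^2$, a contradiction.

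\medskip

\textbf{Case 2:} $Y$ is the $a/b$-surgery on the $(u,v)$-cable of the $(r,s)$-torus knot. By (iv) and (v), $P=|rs|c$ with $c=|bu^2rs-a|\geq 2$. Since $c\equiv\pm1\pmod{bu}$, we have $bu\leq c+1$. So $|a|\leq (c+1)^2|rs|+c<8P^2$, again a contradiction.

\medskip

Finally, once the multiplicities are fixed, $Y$ is determined by $H$ and the residues of the $x_i$ modulo $p_i$. Hence only finitely many spaces over a given base satisfy $|H|<8P^2$.
\end{proof}

\section{Most Seifert fibred spaces are not knot surgeries}
\label{sec:density}

\begin{proof}[Proof of Proposition \ref{linking}]
Up to sign, the linking form of $Y$ is the pairing on $\Lambda^*/\Lambda$. Let $w^*\in\Lambda^*$ pair to $1$ with the central vertex and to $0$ with the other vertices. It has height $1$ and zero projections. Equation \eqref{split} holds whenever $H\neq 0$, so $(w^*)^2=P/|H|$.

On the other hand, $H_1(K(a/b))$ is generated by the meridian, whose self-linking is $\pm b/a$. If $w^*$ is $t$ times this generator, then $P\equiv\pm bt^2$, and so $\pm bP\equiv (bt)^2\pmod H$.

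For the spaces in the statement, $H=17$ and $P=4p^3-p\equiv 3\pmod{17}$. Neither $3$ nor $-3$ is a square modulo $17$.
\end{proof}

We need the large sieve in the following form \cite[Chapter 12]{serre}. Let $X\subset\Z^d$ lie in a cube of side $M$. Suppose that for each prime $\ell$, the reduction of $X$ misses a proportion at least $\omega(\ell)$ of $(\Z/\ell)^d$, where $0\leq\omega(\ell)<1$. Then $|X|=O_d(M^d/L)$, where
\[
L=\sum_{\substack{m\leq\sqrt M\\ m\text{ squarefree}}}\ \prod_{\ell\mid m}\frac{\omega(\ell)}{1-\omega(\ell)}.
\]

\begin{proof}[Proof of Theorem \ref{density}]
All constants may depend on $n$. The total number of tuples is at least a positive constant times $N^{2n}$. Only $O(N^{2n-1})$ of them have $H=0$, since then $x_1$ is determined by the other entries. Suppose $H\neq 0$ and $Y=K(a/b)$.

\medskip

\textbf{Case 1:} $b\geq 9$. By (i), (ii) and (v), $n=3$ and $Y$ is a surgery on a torus knot. Two of its exceptional fibres then come from a Seifert fibration of $S^3$, so after reordering $p_2x_1\equiv\pm1\pmod{p_1}$. For given $p_1$ and $p_2$ this leaves $O(N/p_1)$ values of $x_1$. Hence there are $O(N^5\log N)$ such tuples, which is within the required bound.

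\medskip

\textbf{Case 2:} $b\leq 8$. By Proposition \ref{linking}, the tuple lies in one of the sixteen sets
\[
X_\sigma=\{\text{tuples for which $\sigma P$ is a square modulo }H\},\qquad 1\leq|\sigma|\leq 8.
\]
Fix $\sigma$ and a prime $\ell>8$. Modulo $\ell$, the set $X_\sigma$ misses every class in which $H\equiv 0$ and $\sigma P$ is a non-square. The second condition holds for a proportion $\frac12(1-1/\ell)^n$ of the residues of $(p_1,\dots,p_n)$. When it holds, $H$ is a non-zero linear form in the $x_i$. So we may take
\[
\omega(\ell)=\frac{1}{2\ell}\Big(1-\frac1\ell\Big)^n \quad\text{for }\ell>8,
\]
with $\omega(\ell)=0$ for the other primes and $M=2N$.

To estimate $L$, form a random squarefree number $m$ by including each prime $\ell\leq M^{1/4}$ independently with probability $\omega(\ell)$. By Mertens' estimates, the mean of $\log m$ is at most $\frac18\log M+O(1)$. So for large $N$ we have $m\leq\sqrt M$ with probability at least $1/2$. This gives
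\[
L\geq\frac12\prod_{\ell\leq M^{1/4}}\frac{1}{1-\omega(\ell)}\geq\frac12\exp\Big(\sum_{\ell\leq M^{1/4}}\omega(\ell)\Big).
\]
The last sum is $\frac12\log\log N+O(1)$. Therefore $|X_\sigma|=O(N^{2n}/\sqrt{\log N})$.
\end{proof}

\section{An observation about seiferters and a question}
\label{sec:observations}

Step 3 in the proof of Theorem \ref{main1} forces $P$ to be a square. The same condition comes out of Gainullin's formula for a seiferter which becomes an ordinary fibre \cite[Section 3.2]{gainullin}, in the case where the nearby fibres do not link the seiferter. Such a seiferter would be the natural way to build surgeries with a fixed base and unbounded slope. Theorem \ref{main1} shows that it does not exist.

\begin{prop}
Suppose $Y$ is obtained by an integral surgery with a seiferter $c$ that becomes an ordinary fibre. Then the ordinary fibres near $c$ have non-zero linking number with $c$ in $S^3$.
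\end{prop}

\begin{proof}
Otherwise the fibre slope of $c$ is its Seifert longitude. Twisting $t$ times along $c$ then gives an integral surgery on a knot in $S^3$, whose result is $Y$ with an extra fibre of invariant $(1,\pm t)$. This leaves $P$ unchanged and changes $H$ by $\pm tP$. For large $t$ this contradicts Theorem \ref{main1}.
\end{proof}

We have not tried to optimise the constant $8$. The examples with quadratic growth in Section \ref{sec:overview} are all prism manifolds, which suggests the following.

\begin{qn}
What is the upper limit of $|H|/P^2$ over integral Seifert fibred surgeries with $n\geq 3$, as $P\to\infty$? It lies between $1/8$ and $8$. Is it equal to $1/8$?
\end{qn}

\end{document}
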